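# A short proof of sharp stability for convex functionals on weighted Bergman spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kulikov proved that convex functionals on weighted Bergman spaces are maximized by reproducing kernels, and Melentijević proved the sharp stability of this inequality. We give a short proof of the stability theorem for every weight and every non-linear convex function, with a closed-form constant. We settle the case $G(t)=t^2$ by subtracting one explicit function from $f(z)f(w)$. Kulikov's monotonicity theorem then transfers the estimate to all convex $G$.

## 1. Introduction

### Notation

Fix $\alpha>-1$ and put
$$k=\alpha+2,\qquad \theta=1-\frac1k,\qquad v(z)=(1-|z|^2)^k,\qquad dm=\frac{dA(z)}{\pi(1-|z|^2)^2}.$$
The Bergman space $\mathcal A^2_\alpha$ consists of the holomorphic functions $f=\sum a_nz^n$ on the unit disk $\mathbb D$ for which
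$$\|f\|_k^2=(k-1)\int_{\mathbb D}|f|^2v\,dm=\sum_{n\ge0}\frac{|a_n|^2}{b_n(k)}<\infty,\qquad\text{where }\ \sum_{n\ge0} b_n(k)x^n=(1-x)^{-k}.$$
Its normalized reproducing kernels are $\kappa_\zeta(z)=(1-|\zeta|^2)^{k/2}(1-\bar\zeta z)^{-k}$.

Throughout, $\|f\|_k=1$ and
$$u(\zeta)=|f(\zeta)|^2v(\zeta)=|\langle f,\kappa_\zeta\rangle|^2.$$
Since polynomials are dense, $u$ tends to $0$ at $\partial\mathbb D$. Hence it attains a maximum $T\in(0,1]$. The squared distance from $f$ to the kernels is
$$d(f)^2=\min_{\zeta\in\mathbb D,\ |c|=1}\|f-c\kappa_\zeta\|_k^2=2(1-\sqrt T),$$
so $1-T\le d(f)^2\le2(1-T)$.

Let $G:[0,1]\to\mathbb R$ be continuous and convex with $G(0)=0$, and let $\nu=G''$, a positive measure on $(0,1)$. Kulikov [Ku] proved that $\int G(u)\,dm\le\int G(v)\,dm$. Both integrals lie in $[-\infty,\infty)$. We assume that the second is finite, since otherwise both equal $-\infty$.

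**Theorem.** *If $G$ is not linear, then*
$$C_{G,k}=\int_{(0,1)}\min\{t^\theta,(1-t)^2\}\,d\nu(t)$$
*is positive and finite, and every $f\in\mathcal A^2_\alpha$ of norm one satisfies*
$$\int_{\mathbb D}G(v)\,dm-\int_{\mathbb D}G(u)\,dm\ \ge\ \frac{C_{G,k}}{14k}\,(1-T)\ \ge\ \frac{C_{G,k}}{28k}\,d(f)^2. \tag{1}$$

This is Theorem 1 of Melentijević [Me]. That paper uses the measure $\pi m$, so in its notation we obtain $c_G=\pi C_{G,k}/(28(\alpha+2))$.

### Previous proofs

Kulikov's proof adapts a method of Nicola and Tilli [NT]. In the Fock space, sharp stability was proved by Gómez, Guerra, Ramos and Tilli [GGRT] for the concentration inequality, and by Frank, Nicola and Tilli [FNT] for convex functionals. The Bergman analogues are due to Gómez, Kalaj, Melentijević and Ramos [GKMR] and to Melentijević [Me].

These proofs rest on a refined level-set estimate that originates in [GGRT, Lemma 2.1]. In the disk it reads
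$$m(\{u>t\})\le\big(1+C(t_0)(1-T)\big)\big((T/t)^{1/k}-1\big)\qquad(t_0<t<T,\ \ T\text{ near }1).$$
To prove it, one encloses the level set in a star-shaped domain, deforms that domain to a disk, and estimates two derivatives of an implicitly defined radius. Further arguments then lead to general $G$.

Nicola, Riccardi and Tilli [NRT] avoid this estimate in the finite-dimensional $SU(N)$ problem. They compute the Hessian along the manifold of maximizers, and they treat pure states and functions $G$ that are strictly convex near $1$.

### What is new

The new contributions are the proof and the closed-form constant in (1). The proof uses no refined level-set estimate, no stability theorem for concentration, no second variation and no compactness argument. It does not separate the functions near a kernel from the others.

Its only non-elementary input is the following fact, which already underlies the inequality without remainder.

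**Monotonicity theorem** ([Ku, Theorem 2.1]). *Let $k>0$, and let $f\not\equiv0$ be holomorphic in $\mathbb D$. Suppose that $u=|f|^2(1-|z|^2)^k$ tends to $0$ at $\partial\mathbb D$, and put $\rho(t)=m(\{u>t\})$. Then $t^{1/k}(1+\rho(t))$ is nonincreasing on $(0,\max u)$.*

Its proof is recalled in the Appendix. Section 2 contains the whole proof of the Theorem. Section 3, which is not needed for that proof, discusses optimality and the companion results of [Me] and [FNT].

Several ingredients have precedents. Inequality (3) below is the classical argument of Carleman [Ca] and Burbea [Bu]. The function $D$ of Step 3 and the idea of exploiting its shape appear in [FNT], and averaging in the variable $t^\theta$ appears in [Ku, §4]. In the Fock space, the quantity in Step 1 is the acceptance probability of a two-copy test for coherent states. That test was recently analysed in [IOPTZ, BCWW] and is analogous to the product test of [HM]. We use no results from these three papers.

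## 2. Proof of the Theorem

### Step 1. The case $G(t)=t^2$

We claim that
$$(2k-1)\int_{\mathbb D}u^2\,dm=\|f^2\|_{2k}^2\le1-\tfrac12T(1-T). \tag{2}$$

Write $b_n=b_n(k)$. For $F(z,w)=\sum F_{ij}z^iw^j$, define the Hilbert norm $\|F\|^2=\sum|F_{ij}|^2/(b_ib_j)$. With $(p\otimes q)(z,w)=p(z)q(w)$, we have $\langle p\otimes q,p_1\otimes q_1\rangle=\langle p,p_1\rangle\langle q,q_1\rangle$. Since $\sum_{i+j=n}b_ib_j=b_n(2k)$, the Cauchy–Schwarz inequality gives
$$\|F(z,z)\|_{2k}^2=\sum_n\frac1{b_n(2k)}\Big|\sum_{i+j=n}F_{ij}\Big|^2\le\|F\|^2. \tag{3}$$
The choice $F=f\otimes f$ gives $\|f^2\|_{2k}\le1$. We improve this by subtracting a function that vanishes on the diagonal.

Let $\sigma_\zeta(z)=(\zeta-z)/(1-\bar\zeta z)$. Replacing $f$ by $\kappa_\zeta\cdot(f\circ\sigma_\zeta)$ replaces $u$ by $u\circ\sigma_\zeta$, and $\sigma_\zeta$ preserves $m$. So we may assume that $u(0)=T$. Then $|a_0|^2=T$, and $a_1\bar a_0=0$ because $\nabla u(0)=0$.

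Write $f=a_0+zg$. Then
$$\langle f,a_0\rangle=T,\qquad\langle f,a_0z\rangle=0,\qquad\langle f,zg\rangle=\|zg\|_k^2=1-T.$$
Moreover $b_n=\frac{k+n-1}{n}\,b_{n-1}\le k\,b_{n-1}=b_1b_{n-1}$, so
$$\|z\|_k^2\,\|g\|_k^2=\sum_{n\ge1}\frac{|a_n|^2}{b_1b_{n-1}}\le\sum_{n\ge1}\frac{|a_n|^2}{b_n}=1-T.$$
Now put
$$X(z,w)=a_0\,(w-z)\,g(w),\qquad\text{that is,}\qquad X=a_0\otimes zg-a_0z\otimes g.$$
The two terms of $X$ are orthogonal. Therefore
$$\|X\|^2\le2T(1-T),\qquad\langle f\otimes f,X\rangle=T(1-T).$$
Since $X(z,z)=0$, inequality (3) gives
$$\|f^2\|_{2k}^2\le\big\|f\otimes f-\tfrac12X\big\|^2\le1-T(1-T)+\tfrac12T(1-T).$$
This is (2).

### Step 2. Distribution functions

For $0<t<1$ let
$$\rho(t)=m(\{u>t\}),\qquad\rho_0(t)=m(\{v>t\})=t^{-1/k}-1,\qquad h=\rho_0-\rho.$$
Write $h_\pm=\max\{\pm h,0\}$ and set
$$P=\int_0^1t\,h_+(t)\,dt.$$
By the layer-cake formula, (2), and the identity $(2k-1)\int v^2\,dm=1$,
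$$P\ge\int_0^1t\,h(t)\,dt=\frac12\int_{\mathbb D}(v^2-u^2)\,dm\ge\frac{T(1-T)}{8k}.$$
On $[T,1)$ we have $h=\rho_0\ge(1-t)/k$. Hence also
$$P\ge\frac1k\int_T^1t(1-t)\,dt=\frac{(1-T)^2(1+2T)}{6k}\ge\frac{(1-T)^2}{6k}.$$
Together these give
$$1-T=T(1-T)+(1-T)^2\le14k\,P. \tag{4}$$

### Step 3. The case $G(t)=(t-\tau)_+$

Since $\int u\,dm=\int v\,dm$, we have $\int_0^1h\,dt=0$. For $0<\tau<1$ define
$$D(\tau)=\int_{\mathbb D}(v-\tau)_+\,dm-\int_{\mathbb D}(u-\tau)_+\,dm=\int_\tau^1h\,dt=-\int_0^\tau h\,dt.$$
We claim that
$$D(\tau)\ge\min\{\tau^\theta,(1-\tau)^2\}\,P. \tag{5}$$

Put $\phi(t)=t^{1/k}(1+\rho(t))$ for $t<T$, and $\phi(t)=0$ for $t\ge T$. By the monotonicity theorem, $\phi$ is nonincreasing on $(0,1)$. On this whole interval $\rho=\max\{t^{-1/k}\phi-1,0\}$, and so
$$t\,h(t)=\min\{t^\theta(1-\phi(t)),\ t^\theta-t\}. \tag{6}$$
It follows that
$$t^{1/k}h_-(t)=(\phi(t)-1)_+\quad\text{is nonincreasing,} \tag{7}$$
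$$\frac{t\,h_+(t)}{1-t}=\min\Big\{\frac{t^\theta(1-\phi(t))_+}{1-t},\ 1-\frac{1-t^\theta}{1-t}\Big\}\quad\text{is nondecreasing.} \tag{8}$$
In (8), the second entry is nondecreasing because $t^\theta$ is concave.

*Suppose that $\phi(\tau)>1$.* Then $h<0$ on $(0,\tau]$. The probability measure $\theta t^{-1/k}dt$ gives $(0,\tau)$ mass $\tau^\theta$. With respect to this measure, the mean of the function (7) over $(0,\tau)$ is at least its mean over $(0,1)$. Thus
$$D(\tau)=\int_0^\tau h_-\,dt\ge\tau^\theta\int_0^1h_-\,dt=\tau^\theta\int_0^1h_+\,dt\ge\tau^\theta P.$$

*Suppose that $\phi(\tau)\le1$.* Then $h\ge0$ on $[\tau,1)$. The probability measure $2(1-t)\,dt$ gives $(\tau,1)$ mass $(1-\tau)^2$. With respect to this measure, the mean of the function (8) over $(\tau,1)$ is at least its mean over $(0,1)$. Thus
$$D(\tau)\ge\int_\tau^1t\,h_+\,dt\ge(1-\tau)^2P.$$
This proves (5).

### Step 4. General $G$

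Let $\Gamma(x,\tau)=\min\{x,\tau\}-x\tau\ge0$ be the Green function of $[0,1]$. A continuous convex function with $G(0)=0$ has the standard representation
$$G(x)=G(1)\,x-\int_{(0,1)}\Gamma(x,\tau)\,d\nu(\tau).$$
We have $\int\min\{u,\tau\}\,dm=\int_0^\tau\rho\,dt$, and likewise for $v$. Hence
$$\int_{\mathbb D}\Gamma(v,\tau)\,dm=\frac{\tau^\theta-\tau}{\theta},\qquad\int_{\mathbb D}\Gamma(u,\tau)\,dm=\frac{\tau^\theta-\tau}{\theta}+D(\tau).$$
By Tonelli's theorem, finiteness of $\int G(v)\,dm$ means that $\int(\tau^\theta-\tau)\,d\nu<\infty$, which implies $C_{G,k}<\infty$. Since $G$ is not linear, $\nu\ne0$ and so $C_{G,k}>0$. Tonelli's theorem also gives
$$\int_{\mathbb D}G(v)\,dm-\int_{\mathbb D}G(u)\,dm=\int_{(0,1)}D(\tau)\,d\nu(\tau). \tag{9}$$
Inserting (5) and (4) proves (1). ∎

## 3. Complements

We call the left-hand side of (1) the *deficit*.

### 3.1. The exponent and the order in $\alpha$ are optimal

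Assume again that $u(0)=T$. The mean of $|f|^2$ on each circle centred at $0$ is at least $T$. Therefore $\int(u-\tau)_+\,dm\ge\int_{\{v>\tau\}}(Tv-\tau)\,dm$, and so
$$D(\tau)\le(1-T)\int_{\{v>\tau\}}v\,dm=(1-T)\frac{1-\tau^\theta}{k-1}\le\frac{1-T}{k}\log\frac1\tau.$$
Combining this with (1) and (9), we get for every $\alpha>-1$ and every $f$ with $T<1$
$$\frac1{14}\int t(1-t)^2\,d\nu(t)\ \le\ \frac{k\cdot\text{deficit}}{1-T}\ \le\ \int\log\frac1t\,d\nu(t). \tag{10}$$
The outer terms depend only on $G$.

Suppose that the right-hand term is finite, as it is for $G(t)=t^s$ with $s>1$. Then the deficit is comparable to $d(f)^2/(\alpha+2)$, uniformly in $f$ and $\alpha$. So the exponent $2$ cannot be lowered, and the constant in (1) has the correct order both as $\alpha\to-1$ and as $\alpha\to\infty$.

### 3.2. Density operators

Let $A=\sum_jp_j\langle\cdot,f_j\rangle f_j$ be a positive operator of trace one on $\mathcal A^2_\alpha$, with the $f_j$ orthonormal. Then
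$$u(z)=\langle A\kappa_z,\kappa_z\rangle=|f(z)|^2v(z),$$
where $f=(\sqrt{p_j}f_j)_j$ is an $\ell^2$-valued holomorphic function of norm one.

Section 2 applies to such $f$. In Step 1, the functions $f\otimes f$ and $X$ take values in $\ell^2\otimes\ell^2$, and $|f(z)\otimes f(z)|=|f(z)|^2$. The condition $\nabla u(0)=0$ reads $\langle a_1,a_0\rangle_{\ell^2}=0$, which again gives $\langle f,a_0z\rangle=0$. The Appendix proves the monotonicity theorem for $\ell^2$-valued functions. Hence the first inequality in (1) holds.

Let $\Pi_\zeta=\langle\cdot,\kappa_\zeta\rangle\kappa_\zeta$. As in [FNT], the triangle inequality and the concavity of the square root give
$$\|A-\Pi_\zeta\|_{\mathcal S_1}\le\sum_j2p_j\sqrt{1-|\langle f_j,\kappa_\zeta\rangle|^2}\le2\sqrt{1-u(\zeta)}.$$
Consequently
$$\int_{\mathbb D}G(\langle A\kappa_z,\kappa_z\rangle)\,dm\le\int_{\mathbb D}G(v)\,dm-\frac{C_{G,k}}{56k}\,\inf_{\zeta\in\mathbb D}\|A-\Pi_\zeta\|_{\mathcal S_1}^2.$$
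This is [Me, Theorem 3], where the distance is printed without the square. The square is necessary by (10), since the distance equals $2\sqrt{1-T}$ when $A$ has rank one.

### 3.3. The Fock space

Take $v=e^{-\pi|z|^2}$, let $m$ be area measure on $\mathbb C$, and let $b_n=\pi^n/n!$. Step 1, with translations in place of Möbius maps, gives $2\int u^2\,dm\le1-\frac12T(1-T)$. Since $\rho_0=\log(1/t)\ge1-t$, Step 2 gives $1-T\le14P$.

Here the monotonicity theorem says that $\psi=\rho+\log t$ is nonincreasing on $(0,T)$; see [NT], and [FNT] for density operators. Put $\psi=-\infty$ on $[T,1)$. Then $h=\min\{-\psi,\log(1/t)\}$. So $h_-$ is nonincreasing, and $th_+/(1-t)$ is nondecreasing because $t\log t$ is convex.

Steps 3 and 4 now apply with $\theta=1$, except that $\int\Gamma(v,\tau)\,dm=\tau\log(1/\tau)$. The deficit is therefore at least
$$\frac{1-T}{14}\int_{(0,1)}\min\{t,(1-t)^2\}\,d\nu(t).$$
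With §3.2, this recovers the main theorem of [FNT].

### 3.4. The Hardy space

Let $k=1$ and $\|f\|_{H^2}=1$, so that $b_n=1$ and $\theta=0$. The proofs of (2), (4), (6) and (8) are unchanged. Kulikov's weak-type bound [Ku, Theorem 3.1] states that $\rho(t)\le1/t-1$ on $(0,1)$, that is, $h\ge0$.

Since $\phi\ge T$ on $(0,T)$, formula (6) gives $th(t)\le1-T$ for all $t$. Split the integral defining $P$ at $\tau$, and use (8) on $(0,\tau)$. This gives
$$\frac{1-T}{14}\le P\le\frac{h(\tau)}{1-\tau}+(1-T)(1-\tau).$$
Hence $h(\tau)\ge(1-T)(1-\tau)(\tau-\frac{13}{14})$.

Now let $G$ be any continuous nondecreasing function with $G(0)=0$. Since $\int G(u)\,dm=\int_0^1\rho\,dG$,
$$\int_{\mathbb D}G(u)\,dm\le\int_{\mathbb D}G(v)\,dm-(1-T)\int_{13/14}^1(1-\tau)\big(\tau-\tfrac{13}{14}\big)\,dG(\tau).$$
The last integral is positive unless $G$ is constant on $[\frac{13}{14},1]$. This contains [Me, Theorem 5].

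### 3.5. The ball

On $\mathbb B_n$ take $k=\alpha+n+1>n$ and $v=(1-|z|^2)^k$. Let $m$ be the invariant measure $ns^{n-1}ds\,dS$, where $s=|z|^2/(1-|z|^2)$ and $dS$ is normalized surface measure on the sphere. Then $\rho_0=(t^{-1/k}-1)^n$.

As in [Me, Theorem 4], *assume* the inequality without remainder for all convex functions, so that $D\ge0$. We show that for strictly convex $G$ the deficit is at least $c(G,n,k)(1-T)$, with $c(G,n,k)>0$. We may suppose that $u(0)=T<1$.

Write $f=\sum a_\beta z^\beta$, and let $b_\beta$ be the Taylor coefficients of $(1-x_1-\dots-x_n)^{-k}$. Put $g_i=\sum_{\beta_i\ge1}\frac{\beta_i}{|\beta|}a_\beta z^{\beta-e_i}$. Then $f=a_0+\sum_iz_ig_i$ and
$$\sum_i\|z_i\|^2\|g_i\|^2=\sum_{\beta\ne0}\frac{k+|\beta|-1}{k|\beta|}\,\frac{|a_\beta|^2}{b_\beta}\le1-T.$$
So Step 1, with $X=a_0\sum_i(w_i-z_i)g_i(w)$, gives
$$2\int_0^1D\,d\tau=\int(v^2-u^2)\,dm\ge\tfrac12T(1-T)\int v^2\,dm.$$
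Use this if $T\ge\frac12$, and use $D(\frac12)=\int_{1/2}^1\rho_0\,dt$ otherwise. In both cases there is $t_1\in(0,1)$ with $D(t_1)\ge c_1(1-T)$, where $c_1=c_1(n,k)>0$.

Next apply the monotonicity theorem on each complex line through $0$. For $t<T$, the slice of $\{u>t\}$ has measure at least $s_0=(T/t)^{1/k}-1$ with respect to $ds\,d\vartheta/2\pi$, where $\vartheta$ is the polar angle. The weight $ns^{n-1}$ is nondecreasing, so the weighted measure of the slice is at least $s_0^n$. Averaging over the lines gives $\rho(t)\ge((T/t)^{1/k}-1)_+^n$ for all $t$. Hence
$$h(t)\le n(1-T)\,t^{-n/k}.$$

Choose $\ell>0$ with $n\int_0^\ell t^{-n/k}dt=c_1/2$. Then $D\ge c_1(1-T)/2$ on $[t_1,t_1+\ell]\cap[0,1]$, and $D(1)=0$ forces $t_1+\ell<1$. By strict convexity, $\nu(I)$ has a positive lower bound over all intervals $I\subset(0,1)$ of length $\ell$. The claim now follows from (9).

## Appendix. Proof of the monotonicity theorem

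This is the argument of [NT, Ku]. We allow $f$ to be $\ell^2$-valued. Where $f\neq0$,
$$\Delta\log|f|^2=4\,\frac{|f|^2|f'|^2-|\langle f',f\rangle_{\ell^2}|^2}{|f|^4}\ge0.$$
Hence $-\Delta\log u\le4k(1-|z|^2)^{-2}$ on $\{u>0\}$.

Let $t\in(0,\max u)$ be a regular value of $u$. Then $\{u>t\}$ is relatively compact in $\mathbb D$ and has smooth boundary. Green's formula and the coarea formula give
$$\int_{\{u=t\}}|\nabla u|\,|dz|=-t\int_{\{u>t\}}\Delta\log u\,dA\le4\pi kt\rho(t),$$
$$\int_{\{u=t\}}\frac{|dz|}{|\nabla u|(1-|z|^2)^2}=-\pi\rho'(t).$$
The hyperbolic isoperimetric inequality [Os], followed by Cauchy–Schwarz, gives
$$4\pi^2\rho(t)(1+\rho(t))\le\Big(\int_{\{u=t\}}\frac{|dz|}{1-|z|^2}\Big)^2\le-4\pi^2kt\,\rho(t)\rho'(t).$$
By Sard's theorem, $-\rho'/(1+\rho)\ge1/(kt)$ for almost every $t\in(0,\max u)$. Since $\log(1+\rho)$ is nonincreasing, for $0<t_1<t_2<\max u$ we obtain
$$\log\frac{1+\rho(t_1)}{1+\rho(t_2)}\ge\int_{t_1}^{t_2}\frac{-\rho'}{1+\rho}\,dt\ge\frac1k\log\frac{t_2}{t_1}.\qquad∎$$
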